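\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{ex}}
\title{The Pettie--Tardos conjecture for one-sided light patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pettie and Tardos conjectured that a light $0$-$1$ pattern has a linear
extremal function if and only if it avoids six patterns of weight four. We
prove the conjecture for every light pattern whose column word does not
contain both $121$ and $212$. This class contains all permutation matrices,
all double permutation matrices and Geneson's family $1^a3^k1^b2^\ell$, and it
allows arbitrary permutations to be nested to any depth. We also show that
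Fulek's pattern $L_3$ satisfies $6.5n-14\le\ex(n,L_3)\le8n$, which improves
both known bounds.
\end{abstract}

\section{Introduction}

A $0$-$1$ matrix \emph{contains} a pattern $P$ if some submatrix has a one
wherever $P$ does. Let $\ex(n,m,P)$ be the largest number of ones in an
$n\times m$ matrix that avoids $P$, and put $\ex(n,P)=\ex(n,n,P)$. Call $P$
\emph{linear} if $\ex(n,P)=O(n)$.

A pattern is \emph{light} if each column has exactly one $1$. We identify it
with its \emph{word}, which lists the row of each column from left to right.
Rows are numbered from the top. Empty rows of a pattern do not affect
linearity \cite{Tardos}, so we ignore them. For words, linearity is equivalent
to $\ex(n,m,P)=O(n+m)$. The six words in
\[
\mathcal Q=\{1212,\ 2121,\ 1323,\ 3231,\ 3121,\ 1213\}
\]
have extremal function $\Theta(n\alpha(n))$, where $\alpha$ is the inverse
Ackermann function \cite{FH}. Pettie and Tardos \cite[Conjecture 4.2]{PT}
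conjectured that every light pattern avoiding $\mathcal Q$ is linear.

\paragraph{Previous results.}
Marcus and Tardos \cite{MT} proved that permutations are linear, and Geneson
\cite{Gen09} extended this to permutations in which each letter is replaced by
a run. Keszegh \cite{Kes} and Pettie \cite{PetSoCG} gave gluing and grafting
operations that preserve linearity, and Pettie \cite{PetDS} proved that
$4223313$ is linear.

Answering a question of Fulek \cite{Fulek}, Geneson \cite{Gen26} proved that
$L_3=13312$ satisfies $\ex(n,L_3)\le29n$, and that every word
$1^a3^k1^b2^\ell$ is linear. Fulek's lower bound is $6n-8$.

Most recently, Geneson and Pettie \cite{GP} proved the conjecture for patterns
of weight five, for words $a\pi a$ with $\pi$ a permutation, and for the
oscillating patterns, which include Fulek's $L_4=213312$. Their extension
theorems add a new outermost letter, in a row adjacent to that of the previous
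outermost letter, to any pattern satisfying a legality condition. One of these
theorems gives $\ex(n,m,L_3)\le\ex(2n,3m,1221)+n+m$. With the elementary bound
$\ex(n,m,1221)\le3n+m$, this yields $\ex(n,L_3)\le11n$.

\paragraph{New results.}
Call a word \emph{one-sided} if it avoids $121$ or avoids $212$.

\begin{theorem}\label{thm:main}
A one-sided light pattern is linear if and only if it avoids $\mathcal Q$.
\end{theorem}

Up to reflection, the linear patterns in this theorem are built as follows.
Take any permutation and replace its letters by runs. Inside any one run,
insert a word of the same kind whose letters are smaller than all the others.
This may be repeated to any depth.

The theorem contains the linearity of permutations and double permutations
(which we use in the proof), of the family in \cite{Gen26}, and of $4223313$.
Geneson and Pettie note that their extension theorems do not recover the last
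of these. The main new feature is that the insertion may be made in \emph{any}
row of \emph{any} permutation, whereas grafting inserts only in the top row. No
legality condition is needed. To my knowledge, even small cases such as
$42233113$ and $36411425$ were open.

\begin{theorem}\label{thm:L3}
For all $n,m$ we have $\ex(n,m,L_3)\le6n+2m$. For $n\ge5$,
\[
\tfrac{13}{2}n-14\le\ex(n,L_3)\le8n .
\]
\end{theorem}

In particular, Fulek's lower bound is not asymptotically tight.
Section~\ref{sec:seq} gives a consequence for Davenport--Schinzel sequences.
We do not settle the conjecture for words containing both $121$ and $212$, and
we do not determine the exact constant for $L_3$.

\paragraph{Tools.}
A \emph{gap} of a word is a nonempty factor lying between two consecutive
occurrences of the same letter. The words without gaps are the permutations
with letters replaced by runs. Our linearity proof uses two published results.

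\begin{theorem}[Geneson \cite{Gen09}]\label{thm:G}
Every word without gaps is linear.
\end{theorem}

\begin{theorem}[Fishburn and Graham \cite{FG}]\label{thm:FG}
For every $N_0$ there is an $N_1$ with the following property. For every
$f\colon[N_1]^2\to\mathbb R$ there are sets $X,Y\subseteq[N_1]$ of size $N_0$
such that, after possibly replacing $f$ by $-f$, one of the following holds on
$X\times Y$:
\begin{enumerate}
\item[(a)] $f(p,q)\le f(p',q')$ whenever $p<p'$;
\item[(b)] $f(p,q)\le f(p',q')$ whenever $q<q'$.
\end{enumerate}
\end{theorem}

Fishburn and Graham show that an injective $f$ is lexicographically ordered on
such a subgrid. The form above follows by breaking ties arbitrarily.

\section{Nested words}

Call a word \emph{nested} if, for each of its gaps, every letter in the gap is
smaller than every letter outside it. Its \emph{depth} is its number of gaps.

\begin{lemma}\label{lem:structure}
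A word that avoids $121$, $1323$ and $3231$ is nested. A nested word of depth
$d\ge1$ has a gap $G$ that contains all its other gaps. The word $G$ is nested
of depth $d-1$, and deleting $G$ leaves a word without gaps.
\end{lemma}

\begin{proof}
Let $b$ lie in a gap between two copies of $a$, and let $c$ occur outside this
gap. Since $121$ is avoided, $b<a$. If $c=b$, then $bab$ is a copy of $121$.
If $c<b$, then $caba$ is a copy of $1323$ or $abac$ is a copy of $3231$. Hence
$b<c$, and the word is nested.

Suppose that neither of two gaps of a nested word contains the other. Choose
from each a position not in the other. Each of the two letters is then smaller
than the other, which is impossible. So the gaps form a chain under inclusion,
and the remaining assertions follow.
\end{proof}

Call a word $W$ \emph{forced} if there are constants $K$ and $\rho$ such that
$W$ occurs in every matrix with $m\ge1$ columns, at least $\rho m$ rows, and
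at least $K$ ones in each row. Every linear word is forced.

\begin{lemma}\label{lem:split}
If all nested words are forced, then all nested words are linear.
\end{lemma}

\begin{proof}
Let $W$ be nested, with integer letters. Form $W^+$ by inserting the new letter
$a+\frac12$ immediately before the first occurrence of $a$, for each letter
$a$. This creates no new gap, and $a+\frac12$ lies in the same gaps as $a$. So
$W^+$ is nested. Let it be forced with constants $K$ and $\rho$.

Let $A$ be an $n\times m$ matrix that avoids $W$. Divide the ones of each row
into blocks of $K$ consecutive ones, discarding fewer than $K$. Replace the row
by consecutive rows, one for each block, taking the blocks from left to right.

Suppose the new matrix contains $W^+$. The row of $a+\frac12$ is below the row
of $a$ and has a one to the left of a one of that row. So these two rows come
from different rows of $A$. Hence the letters of $W$ come from distinct rows of
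$A$, in the correct order, a contradiction. There are therefore fewer than
$\rho m$ blocks, and $A$ has at most $K\rho m+Kn$ ones.
\end{proof}

The next proof reorders rows, in the spirit of Pettie's grafting theorem
\cite{PetSoCG}.

\begin{lemma}\label{lem:bar}
Let $G$ be a word, and let $y<z$ be letters larger than all letters of $G$. If
$zGy$ is forced, then $yGy$ is forced.
\end{lemma}

\begin{proof}
Let $zGy$ be forced with constants $K\ge2$ and $\rho$. Take a matrix with $m$
columns, at least $(\rho+1)m$ rows, and at least $3K$ ones in each row.

Process the rows from bottom to top, maintaining a partition of the columns
into intervals, initially singletons. If the current row has $K$ ones in one
current interval, \emph{assign} the row to that interval and keep only those
ones. Otherwise the row meets at least four intervals. In that case, merge all
intervals strictly between the first and last that it meets, and call the row
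the \emph{creator} of the new interval. There are fewer than $m$ merges, so at
least $\rho m$ rows are assigned.

Any two intervals that arise are nested or disjoint. Order them so that an
interval precedes its subintervals, and disjoint intervals go from left to
right. Reorder the assigned rows accordingly, keeping the original order among
rows assigned to the same interval. Since intervals only grow as we move up,
rows with nested intervals keep their original relative order.

The reordered matrix contains $zGy$. Let $I_y$ and $I_z$ be the intervals of
the rows playing $y$ and $z$. Row $y$ precedes row $z$ but has a one further to
the right, so $I_y\supseteq I_z$. Thus $I_y$ contains all columns of the copy
of $G$. Each row of this copy precedes row $y$ and has a one in $I_y$, so its
interval contains $I_y$. Hence these rows form a copy of $G$ above row $y$ in
the original matrix too. The creator of $I_y$ lies below row $y$ and has ones
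on both sides of $I_y$. This gives $yGy$.
\end{proof}

\begin{proposition}\label{prop:forced}
Every nested word is forced.
\end{proposition}

Theorem~\ref{thm:main} follows from this proposition. A pattern containing a
member of $\mathcal Q$ is nonlinear. A word avoiding $\mathcal Q$ and $121$ is
linear by Lemmas~\ref{lem:structure} and~\ref{lem:split}. Reversing the order
of the rows preserves $\mathcal Q$ and handles words avoiding $212$.

\section{Proof of Proposition~\ref{prop:forced}}

We use induction on the depth. Depth zero is Theorem~\ref{thm:G}. Let $W$ have
depth $d\ge1$ and largest gap $G$, lying between two copies of $a$. Let $h$ be
the length of $W$, let $k\ge2$ be at least the number of distinct letters
outside $G$, and put $H=2h+1$.

Fix a matrix $A$ with $m$ columns, at least $\rho^*m$ rows, and at least $K^*$
ones in each row. Here $K^*$ and $\rho^*$ are sufficiently large in terms of
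$W$. We must find $W$ in $A$. We think of row indices as times, so that higher
rows are \emph{earlier}.

We first organize the columns in a tree that records when copies of $G$ appear.
We then find many rows whose locations in the tree are all visited during $k$
common periods. Finally, we distinguish whether these rows come after or before
the start of the first period.

\subsection{Seeds and frames}

Let $G'$ be $G$ followed by $h$ copies of a new largest letter. A \emph{seed}
is a copy of $G'$ in $A$, and its \emph{time} is the index of its bottom row.
A column interval \emph{contains} a seed if it contains all the seed's columns.
So if an interval contains a seed of time $t$, then row $t$ has at least $h$
ones in that interval.

A row $r$ is \emph{$\tau$-good} in a column interval $I$ if $I$ contains, from
left to right, $h$ ones of $r$, a seed of time at most $\tau$, and $h$ more
ones of $r$.

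A \emph{frame} consists of a time $\tau$, of $k$ disjoint column intervals, and
of $2k+1$ disjoint row intervals, called \emph{bands}, all later than $\tau$.
For each of the $k$ column intervals $I$ we require that
\begin{itemize}
\item every band has a row with at least $h$ ones in $I$, and
\item the middle band has a row that is $\tau$-good in $I$.
\end{itemize}

A frame yields a copy of $W$. Indeed, $W$ with $G$ deleted consists of at most
$k$ runs of distinct letters. Give each run its own column interval, in order.
Give each letter its own band, in order, with the middle band going to $a$.
The good row for $a$ supplies both parts of the run of $a$. Its seed supplies
$G$, above all the bands. So we assume from now on that
\[
\text{$A$ has no frame,}
\]
and we derive a contradiction.

\subsection{The tree and its chains}

For a column interval $I$, let $\varphi(I)$ be the least time of a seed in $I$,
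or $\infty$ if there is none. Starting with the interval of all columns,
recursively split each interval $v$ of size at least two into a left child $v'$
and a right child $v''$. Choose the split to minimize
\[
\beta(v)=\max\{\varphi(v'),\varphi(v'')\}.
\]
The intervals that are split are the \emph{nodes}. There are $m-1$ of them.
Call $\beta(v)$ the \emph{birth} of $v$, and let $s(v)$ be the half-integer at
which $v$ is split. The definition gives three facts.
\begin{enumerate}
\item[(T1)] If $\beta(v)<\infty$, each child of $v$ contains a seed of time at
most $\beta(v)$, and $v$ contains a seed of time exactly $\beta(v)$.
\item[(T2)] If $v$ contains two seeds of time at most $t$, one entirely to the
left of the other, then $\beta(v)\le t$.
\item[(T3)] If $u\subseteq v$ are nodes, then $\beta(v)\le\beta(u)$.
\end{enumerate}

Let $x_0<\dots<x_L$ be the columns of some ones in row $r$. For $i\ge1$, let
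$v_i$ be the smallest node containing $x_0$ and $x_i$. These ones form a
\emph{chain of length $L$} if
\[
v_1\subsetneq v_2\subsetneq\dots\subsetneq v_L
\qquad\text{and}\qquad \beta(v_1)<r .
\]
We call the $v_i$ the nodes of the chain, and $v_1$ its \emph{lowest} node. We
have $x_{i-1}<s(v_i)<x_i$, and $x_{i+1}$ lies to the right of $v_i$. For $i<j$,
the smallest node containing $x_i$ and $x_j$ is $v_j$. Hence $x_i,\dots,x_j$ is
again a chain, with nodes $v_{i+1},\dots,v_j$, which we call a
\emph{subchain}. We use two further properties.
\begin{enumerate}
\item[(C1)] A node containing two ones of the chain contains $v_1$. So it
contains $x_0$, and its birth is less than $r$.
\item[(C2)] If an interval $I$ contains the $H$ ones $x_{i-h},\dots,x_{i+h}$,
then $r$ is $\beta(v_i)$-good in $I$.
\end{enumerate}
For (C2), note that the right child of $v_i$ lies strictly between $x_{i-1}$
and $x_{i+1}$, and apply (T1).

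A \emph{system of length $L$} consists of a set $R$ of rows, a chain of length
$L$ in each of them, and a nonempty set $V$ of nodes that includes all nodes of
these chains. Its \emph{density} is $|R|/|V|$. A \emph{subsystem} is obtained
by passing to subsets of $R$ and $V$ and to subchains.

\begin{lemma}\label{lem:system}
Given $L$ and $\rho$, if $K^*$ and $\rho^*$ are large enough, then there is a
system of length $L$ and density at least $\rho$, possibly after reflecting the
matrix, the seeds and the tree from left to right.
\end{lemma}

\begin{proof}
For new largest letters $y<z$, the word $zG'y$ is nested of depth $d-1$. By
induction and Lemma~\ref{lem:bar}, the word $yG'y$ is forced, say with
constants $K_0$ and $\rho_0$.

In each row take $2\cdot4^L$ successive blocks of $K_0$ ones. Call a block
\emph{bad} if no seed earlier than its row lies strictly between its first and
last ones. For each $i$, fewer than $\rho_0m$ rows have a bad $i$th block,
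since otherwise those blocks would contain $yG'y$. Discard every row with a bad
block. At least $2\rho m$ rows remain if $\rho^*$ is large.

In each remaining row $r$, keep the first one of every second block. By (T2),
every node containing two of these $4^L$ ones has birth less than $r$. The
smallest node containing all of them splits them into two nonempty parts. Set
aside a one from the smaller part and repeat with the larger part, breaking
ties arbitrarily. After $2L$ rounds, at least $L$ ones have been set aside on
the same side. Together with a surviving one, they form a chain of length $L$
or its mirror image. At least half of the rows have the same orientation. Let
$V$ be the set of all nodes.
\end{proof}

The definition of a frame and (T1)--(T3) are symmetric under this reflection,
so we may ignore it.

\subsection{Finding common periods}

For nodes $v\subseteq w$, say that a chain \emph{leads from $v$ out of $w$} if
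it has at least $H$ ones in $v$ and at least $H$ ones outside $w$. By (C1), the
latter ones lie to the right of $w$. The next lemma uses a form of
breadth-first layering.

\begin{lemma}\label{lem:cover}
Let $L\ge2$ and $\rho>0$, and let $(R,V)$ be a system of length $2L+2H$ and
density at least $\rho+1$. Then there are a node $w$ and a subsystem $(R',V')$
of length $L$ and density at least $\rho$ with the following property. Every
$v\in V'$ is contained in $w$, and the chain of some row of $R\setminus R'$
leads from $v$ out of $w$.
\end{lemma}

\begin{proof}
Partition all nodes into classes as follows. Take a maximal unassigned node
$w$. Its class consists of $w$, called the \emph{top} of the class, and every
$v\subseteq w$ from which a chain of the system leads out of $w$. If $v$ is in
this class, then so is every node between $v$ and $w$. Hence all descendants of
an unassigned node are still unassigned, and we can repeat.

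Take a chain of the system and walk down the tree from $v_{H+2L}$ to $v_H$. If
the walk leaves the class in which it starts, it enters another class at that
class's top $w'$. The chain has at least $H$ ones outside $w'$, and at least
$H$ ones in every node of the walk. So the rest of the walk stays in the class
of $w'$. Thus the walk meets at most two classes, and $L$ consecutive nodes of
the chain lie in one class. Assign the row, with the corresponding subchain, to
that class.

By averaging, some class $C$ meeting $V$ receives at least
$(\rho+1)|V\cap C|$ rows. Let $w$ be its top and put $V'=V\cap C$. Since
$L\ge2$, the class has a node other than $w$. So a chain leads out of $w$ from
every node of $C$, including $w$ itself. Choose one such chain for each
$v\in V'$. Let $R'$ consist of the rows assigned to $C$, other than the at most
$|V'|$ rows of the chosen chains.
\end{proof}

\begin{lemma}\label{lem:periods}
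Given $L\ge2$ and $\rho>0$, if $K^*$ and $\rho^*$ are large enough, then there
are a system of length $L$ and density at least $\rho$, and row indices
$\theta_1<\dots<\theta_{k+1}$, such that the lowest node $u$ of each chain
satisfies:
\begin{enumerate}
\item[(i)] $\beta(u)<\theta_1$;
\item[(ii)] for each $j\le k$, some row in $[\theta_j,\theta_{j+1})$ has at
least $h$ ones in $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=k(k+1)$. Start with a sufficiently long and dense system $S_0$ from
Lemma~\ref{lem:system}, and let $w_0$ be the root. Apply Lemma~\ref{lem:cover}
$M$ times. This gives successive subsystems $S_1,\dots,S_M$ and nodes
$w_1,\dots,w_M$, where $S_M$ has length $L$ and density at least
$M!\,(2k)^{k+1}\rho$.

Let $r$ be a row of $S_M$, with lowest node $u(r)$. For each $\ell\in[M]$ there
is a row $t_\ell(r)$ of $S_{\ell-1}$, not in $S_\ell$, whose chain leads from
$u(r)$ out of $w_\ell$. These $M$ rows are distinct. The chain of $t_\ell(r)$
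lies in $w_{\ell-1}$, so $w_\ell\subsetneq w_{\ell-1}$. Let $J_\ell$ be the part
of $w_{\ell-1}$ to the right of $w_\ell$. The intervals $J_\ell$ are disjoint.

Put $\tau=\beta(w_M)$. By (T3) and (C1),
\begin{equation}\label{eq:old}
\tau\le\beta(u(r))<t_\ell(r).
\end{equation}
The chain of $t_\ell(r)$ has $H$ consecutive ones in $J_\ell$, and the
corresponding nodes contain $w_M$. By (T3) and (C2),
\begin{equation}\label{eq:good}
t_\ell(r)\text{ is $\tau$-good in }J_\ell .
\end{equation}

Keep a $1/M!$ fraction of the rows $r$ for which the numbers
$t_1(r),\dots,t_M(r)$ have the same relative order. Following this order,
divide the indices $\ell$ into $k+1$ successive groups of size $k$. Let
$T_j(r)$ be the smallest row interval containing $t_\ell(r)$ for all $\ell$ in
group $j$. For each $r$, the intervals $T_1(r),\dots,T_{k+1}(r)$ are disjoint
and increasing.

Fix $j$. If $2k+1$ of the intervals $T_j(r)$ were pairwise disjoint, then by
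\eqref{eq:old} and \eqref{eq:good} they would form a frame with the intervals
$J_\ell$ of group $j$. A finite family of intervals with no $2k+1$ pairwise
disjoint members is pierced by $2k$ points. So, keeping a $1/(2k)$ fraction of
the rows, we may assume that all $T_j(r)$ contain a common index $\theta_j$.

Do this for every $j$. The density is still at least $\rho$, and
$\theta_1<\dots<\theta_{k+1}$. Property (i) follows from \eqref{eq:old},
applied to the first row of $T_1(r)$. For (ii), use the last row of $T_j(r)$.
\end{proof}

\subsection{Finding a frame}

Put $N_0=3k+2$, take $N_1$ from Theorem~\ref{thm:FG}, and put $N=N_1+1$.

\begin{lemma}\label{lem:grid}
There are $L\ge2$ and $\rho>0$ with the following property. Let $(R,V)$ be a
system of length $L$ and density at least $\rho$, and let $V$ be linearly
ordered in any way. Then there are disjoint intervals $V_1<\dots<V_N$ of this
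order and rows $r(p,q)\in R$, for $p,q\in[N]$, such that
\begin{itemize}
\item $r(p,q)<r(p',q')$ whenever $q<q'$, and
\item the chain of $r(p,q)$ has at least $2H-1$ nodes in $V_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the incidence matrix of rows and chain nodes. It has $|V|$ columns, at
least $\rho|V|$ rows, and $L$ ones in each row. List the pairs $(p,q)$
lexicographically, and for each pair write the letter $qN+p$ exactly $2H-1$
times. This word has no gaps, so it is forced by Theorem~\ref{thm:G}. A copy of
it gives the required rows and intervals.
\end{proof}

Fix these $L$ and $\rho$, and apply Lemma~\ref{lem:periods} with $L$ and
$2\rho$. At least half of the rows $r$ of the resulting system satisfy
$r\ge\theta_1$, or at least half satisfy $r<\theta_1$. Keep that half. In each
case we order $V$ so that the nodes of every chain are monotone. The nodes of a
chain that lie in $V_p$ are then consecutive in the chain.

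\paragraph{Case 1: every row satisfies $r\ge\theta_1$.}
Order the nodes by their split points and apply Lemma~\ref{lem:grid}. Let $I_p$
consist of the columns between the least and greatest split points of $V_p$.
These intervals are disjoint. Since $s(v_i)<x_i<s(v_{i+1})$, the chain of
$r(p,q)$ has at least $2H-2\ge H$ consecutive ones in $I_p$. By
Lemma~\ref{lem:periods}(i), (T3) and (C2), the row $r(p,q)$ is
$(\theta_1-1)$-good in $I_p$. Taking one band for each of $2k+1$ values of $q$
gives a frame.

\paragraph{Case 2: every row satisfies $r<\theta_1$.}
Here we compare three orders: time, birth and position. A related comparison
underlies the proof in \cite{GP} that $a\pi a$ is linear.

Order the nodes by birth. Break ties by putting a node before its descendants,
and disjoint nodes from left to right. By (T3), every node precedes its
descendants. Apply Lemma~\ref{lem:grid}.

The row $r(N,1)$ is later than the birth of some node of $V_N$, and hence laterthan all births in $V_1,\dots,V_{N-1}$. Discard the indices $p=N$ and $q=1$.
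Writing $\tau_p$ for the latest birth in $V_p$, we now have
\begin{equation}\label{eq:after}
\tau_{p'}<r(p,q)<\theta_1\qquad\text{for all remaining }p,p',q .
\end{equation}

In the chain of $r(p,q)$, choose nodes $v_{i-H+1},\dots,v_{i+H-1}$ in $V_p$,
and put
\[
s(p,q)=s(v_i),\qquad v(p,q)=v_{i+H-1}.
\]
The node $v(p,q)$ contains the ones $x_{i-H},\dots,x_{i-1}$ to the left of
$s(p,q)$, and the ones $x_i,\dots,x_{i+H-1}$ to the right of it. By (C2):
\begin{enumerate}
\item[(A)] The row $r(p,q)$ is $\tau_p$-good in each of the two parts into
which $s(p,q)$ divides $v(p,q)$.
\end{enumerate}
If the split point of a node $u$ lies inside a node $v$, then $u\subseteq v$,
so $u$ does not precede $v$. Therefore:
\begin{enumerate}
\item[(B)] If $p'<p$, then $s(p',q')$ does not lie inside $v(p,q)$. In
particular, $s(p',q')\ne s(p,q)$.
\end{enumerate}
Apply Theorem~\ref{thm:FG} to the function $s(p,q)$, and renumber both selected
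index sets as $[N_0]$, preserving their order.

\paragraph{Case 2a: $p$ determines the order of the points $s(p,q)$.}
Suppose the points increase with $p$, and put $\sigma_p=\max_q s(p,q)$. By (B),
for $p\ge2$ the node $v(p,q)$ lies to the right of $\sigma_{p-1}$. So its part
to the left of $s(p,q)$ lies in $I_p=(\sigma_{p-1},\sigma_p)$. If instead the
points decrease with $p$, use $\sigma_p=\min_q s(p,q)$, the parts to the right
of $s(p,q)$, and $I_p=(\sigma_p,\sigma_{p-1})$.

In both situations the intervals $I_p$ are disjoint, and by (A) the row
$r(p,q)$ is $\tau_{N_0}$-good in $I_p$. By \eqref{eq:after}, taking one band
for each of $2k+1$ values of $q$ gives a frame.

\paragraph{Case 2b: $q$ determines the order of the points $s(p,q)$.}
For $q\in\{2,4,\dots,2k\}$, let $I_q$ consist of the columns between $s(1,q-1)$
and $s(1,q+1)$. These $k$ intervals are disjoint. For $p\ge2$, the point
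$s(p,q)$ lies between these two endpoints, so (B) gives
\begin{equation}\label{eq:local}
v(p,q)\subseteq I_q\qquad(p\ge2).
\end{equation}

We claim that every birth in $V_p$ is strictly earlier than every birth in
$V_{p+3}$. Choose $I_q$ to the right of $I_{q'}$. By \eqref{eq:local}, the node
$v(p+1,q)$ lies to the right of $v(p+2,q')$, yet it comes first in our order.
The tie-breaking rule shows that their births differ, and the claim follows.

We now build a frame on the intervals $I_q$, with $\tau=\tau_2$.
\begin{itemize}
\item The first $k$ bands are the row intervals spanned by the births in
$V_5,V_8,\dots,V_{3k+2}$. By the claim they are disjoint and later than $\tau$.
By (T1) and \eqref{eq:local}, row $\beta(v(p,q))$ has at least $h$ ones in
$I_q$.
\item The middle band is $(\tau_{N_0},\theta_1)$. By \eqref{eq:after} it
contains $r(2,q)$, which is $\tau$-good in $I_q$ by (A) and \eqref{eq:local}.
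\item The last $k$ bands are the intervals $[\theta_j,\theta_{j+1})$. The
lowest node of the chain of $r(2,q)$ lies in $v(2,q)\subseteq I_q$. By
Lemma~\ref{lem:periods}(ii), each of these bands has a row with at least $h$
ones in $I_q$.
\end{itemize}

Every case gives a frame, a contradiction. This proves
Proposition~\ref{prop:forced}, and with it Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:L3}}

A copy of $L_3$ consists of rows $x<y<z$ and columns $c_1<\dots<c_5$, with ones
of $x$ at $c_1,c_4$, ones of $z$ at $c_2,c_3$, and a one of $y$ at $c_5$.

\paragraph{Lower bound.}
Put $t=\lfloor(n-5)/2\rfloor$. Give row $1$ ones in columns $2,\dots,n$. For
$2\le i\le t+1$, give row $i$ ones in columns $1$, $2$ and
$2i-1,\dots,2i+3$. Give each remaining row ones in columns $1,2,n-1,n$. The
number of ones is
\[
(n-1)+7t+4(n-1-t)=5(n-1)+3t\ge\tfrac{13}{2}n-14 .
\]

Suppose there is a copy of $L_3$. Since $3\le c_3\le n-2$, we have $z\le t+1$
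and $c_3\ge2z-1$. Also $2\le y\le z-1$, so $c_5\le2y+3\le2z+1$. Thus
$c_3=2z-1$ and $c_4=2z$. This forces $c_2=2$ and $c_1=1$, so $x\ne1$. But then
$c_4\le2x+3\le2z-1$, a contradiction.

\paragraph{Upper bound.}
Take an $n\times m$ matrix that avoids $L_3$, and delete its empty rows. Let
$E_y$ be the column of the last one in row $y$. A \emph{step} of a row is a real
interval $[c,c']$ joining two consecutive ones of that row.

Process the rows from bottom to top. Following the visibility method of
\cite{Fulek}, call a processed row $y$ \emph{visible} if every processed row
above it ends strictly before $E_y$. We maintain two families $F_0,F_1$ of
steps of processed rows, initially empty, such that:
\begin{enumerate}
\item[(1)] the steps within each family have disjoint interiors;
\item[(2)] for every step $[c,c']\in F_1$, from a row $z$, there is a processed
row $y<z$ with $E_y\ge c'$.
\end{enumerate}
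The topmost row $y$ as in (2) is visible.

Let the next row $x$ have its ones at $e_1<\dots<e_j$. Let $Y_x$ be the set of
visible rows $y$ with $e_1<E_y\le e_j$. These rows stop being visible once $x$
is processed, so $\sum_x|Y_x|\le n$. For $y\in Y_x$, let $e(y)$ be the last one
of $x$ strictly before $E_y$.

First delete from $F_1$ the at most two steps $[c,c']$ with $c\le e_1<c'$ or
$c<e_j\le c'$. Any remaining step of $F_1$ whose interior meets $(e_1,e_j)$
satisfies $e_1<c<c'<e_j$. Take a visible row $y$ for this step, as in (2). Row
$x$ has no one in $(c',E_y)$, since that would complete a copy of $L_3$. Hence
$y\in Y_x$ and $e(y)\le c'\le E_y$. It follows that either $c<e(y)\le c'$, or
$[c,c']$ lies within the step of $x$ that starts at $e(y)$.

Next, for each $y\in Y_x$, delete from $F_1$ the step with $c<e(y)\le c'$, if
there is one. By (1) there is at most one. Insert into $F_1$ all steps of $x$
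except those that start at some $e(y)$. By the previous paragraph, (1) still
holds.

Finally, delete from $F_0$ the step with $e_j$ in its interior, if there is
one. Every step in either family now lies on one side of $e_j$. Exchange the
parts of $F_0$ and $F_1$ to the left of $e_j$. This preserves (1) and moves all
inserted steps of $x$ to $F_0$. The steps entering $F_1$ satisfy (2) with
$y=x$.

Processing $x$ increases $|F_0|+|F_1|$ by at least
\[
(j-1-|Y_x|)-2-|Y_x|-1=j-4-2|Y_x| .
\]
By (1), we always have $|F_0|+|F_1|\le2(m-1)$. Summing over the rows shows that
the matrix has at most $4n+2n+2(m-1)$ ones.\qed

\section{Davenport--Schinzel sequences}\label{sec:seq}

A sequence is \emph{$t$-sparse} if every block of at most $t$ consecutive terms
has distinct letters. A sequence $\sigma$ on $k$ letters is \emph{linear} if
the $k$-sparse sequences on $n$ letters with no subsequence isomorphic to
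$\sigma$ have length $O(n)$. Replacing $k$-sparse by $t$-sparse, for any fixed
$t\ge k$, changes the maximum length by at most a constant factor; see
\cite{Klazar}.

\begin{corollary}
If $W$ is a nested word on the letters $1,\dots,k$, then the sequence
$\sigma=12\cdots k\,W$ is linear.
\end{corollary}

\begin{proof}
The word $(k+1)W$ is nested, so its extremal function is at most $C(n+m)$ for
some $C$. Fix $t\ge\max\{k,2C\}$, and take a $t$-sparse sequence of length
$\lambda$ on $n$ letters that avoids $\sigma$. Number its letters in order of
first appearance, and cut it into blocks of length $t$, the last possibly
shorter.

The incidence matrix of letters and blocks avoids $(k+1)W$. Indeed, in a copy,
the first appearances of the letters playing $1,\dots,k$ would come in order
before the letter playing $k+1$, and this would give $\sigma$. Hence
$\lambda\le C(n+\lambda/t+1)$, so $\lambda\le2C(n+1)$.
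\end{proof}

Words without gaps recover Pettie's theorem that a permutation followed by a
doubled permutation is linear \cite{PetSoCG}. The word $W=223313$ recovers his
theorem that $abcbbccac$ is linear \cite{PetDS}. The corollary also covers, for
example, $abc\,b^jc^ja^jc^j$ for every $j$.

\begin{thebibliography}{99}
\bibitem{FG} P. C. Fishburn and R. L. Graham, Lexicographic Ramsey numbers,
\emph{J. Combin. Theory Ser. A} 62 (1993), 280--298.
\bibitem{Fulek} R. Fulek, Linear bound on extremal functions of some forbidden
patterns in 0--1 matrices, \emph{Discrete Math.} 309 (2009), 1736--1739.
\bibitem{FH} Z. F\"uredi and P. Hajnal, Davenport--Schinzel theory of matrices,
\emph{Discrete Math.} 103 (1992), 233--251.
\bibitem{Gen09} J. Geneson, Extremal functions of forbidden double permutation
matrices, \emph{J. Combin. Theory Ser. A} 116 (2009), 1235--1244.
\bibitem{Gen26} J. Geneson, Linear extremal bounds for a family of forbidden
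0-1 matrices, arXiv:2607.16463 (2026).
\bibitem{GP} J. Geneson and S. Pettie, Classification of forbidden 0--1
patterns by their extremal function, arXiv:2611.23333 (2026).
\bibitem{Kes} B. Keszegh, On linear forbidden submatrices,
\emph{J. Combin. Theory Ser. A} 116 (2009), 232--241.
\bibitem{Klazar} M. Klazar, Generalized Davenport--Schinzel sequences: results,
problems, and applications, \emph{Integers} 2 (2002), A11.
\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the
Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.
\bibitem{PetDS} S. Pettie, Generalized Davenport--Schinzel sequences and their
0--1 matrix counterparts, \emph{J. Combin. Theory Ser. A} 118 (2011),
1863--1895.
\bibitem{PetSoCG} S. Pettie, On the structure and composition of forbidden
sequences, with geometric applications, \emph{Proc. 27th Symposium on
Computational Geometry} (2011).
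\bibitem{PT} S. Pettie and G. Tardos, A refutation of the Pach--Tardos
conjecture for 0--1 matrices, arXiv:2407.02638.
\bibitem{Tardos} G. Tardos, On 0--1 matrices and small excluded submatrices,
\emph{J. Combin. Theory Ser. A} 111 (2005), 266--288.
\end{thebibliography}
\end{document}
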